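\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\io}{\int_\Omega}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathbf L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Payne's nodal property for optimal partitions]{Payne's nodal property for optimal partitions and for the Fu\v c\'\i k spectrum of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Payne conjectured that the nodal set of a second Dirichlet eigenfunction reaches the boundary. We prove the corresponding statement for optimal partitions of bounded convex domains, in every dimension and for any number of cells: if the first eigenvalues of the cells cannot all be lowered at once, then at least two cells meet the boundary in sets of positive surface measure. This covers spectral minimal partitions for the sum and for the maximum, Courant-sharp eigenfunctions, and all eigenfunctions on the first nontrivial curve of the Fu\v c\'\i k spectrum. No symmetry or smoothness of the domain is assumed, and no regularity of the interfaces is used.
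\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and results}

We study whether the interfaces of an optimal partition of a bounded convex domain $\Omega\subset\R^n$, $n\geq2$, can stay away from $\partial\Omega$. For a nonempty open set $\omega\subset\Omega$ let
\[
\lambda(\omega)=\min\Big\{\int_\omega|\n v|^2\ :\ v\in H^1_0(\omega),\ \int_\omega v^2=1\Big\}.
\]
A \emph{$k$-partition} is a family $(\omega_1,\dots,\omega_k)$ of pairwise disjoint nonempty open subsets of $\Omega$, its \emph{cells}. We call it \emph{optimal} if there is no $k$-partition $(\omega_1',\dots,\omega_k')$ such that
\begin{equation}\label{better}
\lambda(\omega_i')<\lambda(\omega_i)\qquad\text{for all } i=1,\dots,k.
\end{equation}
Every minimizer of $\sum_i\lambda(\omega_i)$, of $\max_i\lambda(\omega_i)$, or of a weighted $\ell^p$ norm of the eigenvalues is optimal in this sense. These are the spectral minimal partitions of \cite{CTV,CL,HHT}; see \cite{BH} for a survey.

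The simplest optimal partition consists of the two nodal domains of a second Dirichlet eigenfunction. In that case the question is Payne's nodal line conjecture \cite{Pa}. It was proved for convex planar domains by Melas \cite{Me} and Alessandrini \cite{Al}, and for long thin convex domains in higher dimensions by Jerison \cite{Je}. It is false for general domains \cite{HHN,Fo}. Very recently Sun \cite{Sun} proved it for convex domains in every dimension, and this is the work closest to ours.

Once the cells have different eigenvalues, or three cells are pairwise adjacent, an optimal partition is no longer described by an eigenfunction of $\Omega$. The results known to us for nonlinear versions of Payne's problem are perturbative or rely on symmetry, see e.g. \cite{AP,BD} for radial domains and \cite{BK} for Steiner symmetric ones. Our main result answers the question for all optimal partitions of all convex domains.

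\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be a bounded convex domain and let $(\omega_1,\dots,\omega_k)$ be an optimal $k$-partition, $k\geq2$. Then
\[
\Hn(\partial\omega_i\cap\partial\Omega)>0
\]
for at least two indices $i$. In particular the closure of $\Omega\setminus\bigcup_i\omega_i$ meets $\partial\Omega$.
\end{theorem}

The proof uses only competitors obtained from the given partition by a diffeomorphism close to the identity. So the theorem also holds for local minimizers.

As a first application, a minimal $3$-partition of a convex planar domain cannot consist of two adjacent cells surrounded by the third. As a second, let $\mu_1<\mu_2\leq\dots$ be the Dirichlet eigenvalues of $\Omega$, and let $u$ be a Courant-sharp eigenfunction, that is, an eigenfunction for $\mu_k$ with exactly $k$ nodal domains. By the min-max principle every $k$-partition satisfies $\max_i\lambda(\omega_i)\geq\mu_k$, so the nodal partition of $u$ is optimal. Hence, for $k\geq2$, the nodal set of $u$ reaches $\partial\Omega$. For $k=2$ this last statement is the result of \cite{Sun}.

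Our main application concerns the Fu\v c\'\i k problem
\begin{equation}\label{fucik}
\begin{cases}
-\Delta u=\alpha u^+-\beta u^- & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega.
\end{cases}
\end{equation}
The set of pairs $(\alpha,\beta)$ for which \eqref{fucik} has a nontrivial solution contains the lines $\alpha=\mu_1$ and $\beta=\mu_1$. Above them it has a first nontrivial curve $\mathcal C$, which passes through $(\mu_2,\mu_2)$, see \cite{FG,CFG}. We recall its definition in Section \ref{secfucik}. Payne's property holds along the whole curve.

\begin{theorem}\label{thmfucik}
Let $\Omega\subset\R^n$ be a bounded convex domain, let $(\alpha,\beta)\in\mathcal C$, and let $u\in H^1_0(\Omega)$ be a nontrivial solution of \eqref{fucik}. Then both $\partial\{u>0\}$ and $\partial\{u<0\}$ meet $\partial\Omega$ in sets of positive $\Hn$ measure, and the closure of the nodal set $\{x\in\Omega:u(x)=0\}$ meets $\partial\Omega$. If $\partial\Omega$ is of class $C^2$, the normal derivative of $u$ takes both signs on $\partial\Omega$.
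\end{theorem}

Let us describe the mechanism. Let $\phi>0$ be the first eigenfunction of $\Omega$, and write the first eigenfunction of $\omega_i$ as $v_i=\phi f_i$. We translate all the $f_i$ together and keep $\phi$ fixed. Formally, the sum over the coordinate directions of the second variations of the energy is
\begin{equation}\label{formal}
4\sum_i a_i\io \phi^2\,(D^2\log\phi)\,\n f_i\cdot\n f_i,
\end{equation}
where the $a_i>0$ are Lagrange multipliers. This is negative, because $\phi$ is strictly log-concave. On the other hand, the first variation of each cell is a boundary term, and these terms balance. If only one cell touched $\partial\Omega$, they would all vanish, and \eqref{formal} would contradict optimality.

The use of the field $\phi\n(u/\phi)$ together with the log-concavity of $\phi$ for Payne's problem is due to Sun \cite{Sun}. Instability under translations in convex domains goes back to \cite{CH,Ma} for Neumann problems; see also \cite{Kl} for Neumann eigenfunctions and \cite{BLS} for the placement of a potential. In our setting there is in general no equation across the interfaces that could be differentiated, and the interfaces may run into singular points of $\partial\Omega$. We deal with this in two steps. Proposition \ref{identity} is an exact localized form of \eqref{formal} that involves first derivatives only. Proposition \ref{weighted} is a weighted estimate up to the boundary, deduced from first order optimality, that removes the localization.

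\subsection{Related questions}
Our method does not answer the following questions.
\begin{itemize}
\item[A)] If $k\geq3$, must at least three cells touch $\partial\Omega$?
\item[B)] Does the analogue of Theorem \ref{thmfucik} hold in every dimension for least energy nodal solutions of $-\Delta u=|u|^{q-1}u$, or for second eigenfunctions of the $p$-Laplacian? The substitution $v=\phi f$ is adapted to equations that are linear in each cell.
\item[C)] Does Theorem \ref{main} extend to costs involving higher eigenvalues of the cells?
\end{itemize}

\subsection{Organization of the paper}
Section \ref{secprel} deals with a single cell and ends with the second variation identity. In Section \ref{secopt} we derive the optimality conditions and the weighted estimate. Theorems \ref{main} and \ref{thmfucik} are proved in Sections \ref{secmain} and \ref{secfucik}.

\subsection{Notation}
\begin{itemize}
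\item $\mu=\mu_1$, and $\phi>0$ is the corresponding eigenfunction with $\io\phi^2=1$.
\item $X=\n\log\phi$ and $H=D^2\log\phi$.
\item $\X=C^\infty_c(\Omega;\R^n)$, and $e_1,\dots,e_n$ is the standard basis of $\R^n$.
\item $\vartheta$ is a fixed smooth nondecreasing function, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.
\item For small $\delta>0$, $\eta_\delta=\vartheta(\phi/\delta)$ and $S_\delta=\{\delta\leq\phi\leq2\delta\}$.
\item Functions in $H^1_0(\omega)$ are extended by zero.
\item $C$ denotes constants that may depend on $\Omega$ and on the cells, but not on $\delta$ or $\e$.
\end{itemize}

\section{Preliminaries}\label{secprel}

\subsection{The ground state}
Since $\Omega$ is convex, $\phi$ is Lipschitz continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. In particular $\eta_\delta\in C^\infty_c(\Omega)$. Testing the equation for $\phi$ with $\min\{\phi,2\delta\}$ gives
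\begin{equation}\label{layer}
\int_{S_\delta}|\n\phi|^2\leq C\delta.
\end{equation}
We shall use the classical identity
\begin{equation}\label{gsr}
\io\big(|\n w|^2-\mu w^2\big)=\io\phi^2\,|\n(w/\phi)|^2,\qquad w\in H^1_0(\Omega),
\end{equation}
and two known results. The first is the strengthening by Andrews and Clutterbuck \cite[Theorem 1.5]{AC} of the log-concavity theorem of Brascamp and Lieb \cite{BL}:
\begin{equation}\label{concave}
H\leq-\kappa I\quad\text{in }\Omega,\qquad \kappa=\pi^2/(\operatorname{diam}\Omega)^2.
\end{equation}
This is the infinitesimal form of their two-point estimate. It passes from smooth strictly convex domains to all bounded convex domains by exhaustion, since the ground states converge in $C^2_{\rm loc}$. The second is the intrinsic ultracontractivity of bounded Lipschitz domains \cite{DS}: the Dirichlet heat kernel of $\Omega$ at time $1$ satisfies
\begin{equation}\label{iu}
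p^\Omega_1(x,y)\leq C\phi(x)\phi(y).
\end{equation}

\subsection{The eigenfunction of a cell}
For the rest of this section $\omega\subset\Omega$ is a nonempty open set, $\lambda=\lambda(\omega)$, and $v\geq0$ is a first eigenfunction of $\omega$ with $\io v^2=1$. We put
\[
f=v/\phi\in H^1_{\rm loc}(\Omega),\qquad \sigma=\lambda-\mu=\io\phi^2|\n f|^2,
\]
where the last equality is \eqref{gsr}. For $\zeta\in C^\infty_c(\Omega)$ we have $\zeta v\in H^1_0(\omega)$, and therefore
\begin{equation}\label{outer}
\io\zeta\big(|\n v|^2-\lambda v^2\big)=-\io v\,\n v\cdot\n\zeta .
\end{equation}

\begin{lemma}\label{apriori}
The function $f$ is bounded, and $\io\phi\,|\n f|^2<\infty$.
\end{lemma}

\begin{proof}
Dirichlet heat kernels increase with the domain. So \eqref{iu} gives
\[
v(x)=e^{\lambda}\int_\omega p^\omega_1(x,y)v(y)\,dy\leq C\phi(x)\qquad\text{for }x\in\omega .
\]
Next, note that $|\n v|^2=\phi^2|\n f|^2+\n\phi\cdot\n(f^2\phi)$. We test the equation for $\phi$ with $\zeta f^2\phi$ and subtract the result from \eqref{outer}. This yields
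\[
\io\zeta\phi^2\big(|\n f|^2-\sigma f^2\big)=-\io\phi^2f\,\n f\cdot\n\zeta=\frac12\io f^2\dv(\phi^2\n\zeta).
\]
For $\zeta=\eta_\delta/\phi$ we have
\[
\dv(\phi^2\n\zeta)=\phi\,\Delta\eta_\delta+\mu\phi\,\eta_\delta,\qquad
\Delta\eta_\delta=\delta^{-2}\vartheta''(\phi/\delta)|\n\phi|^2-\mu\delta^{-1}\vartheta'(\phi/\delta)\phi .
\]
By \eqref{layer}, $\dv(\phi^2\n\zeta)$ is bounded in $L^1(\Omega)$ uniformly in $\delta$. Hence $\io\eta_\delta\phi|\n f|^2\leq C$, and we let $\delta\to0$.
\end{proof}

\subsection{Moving a cell}
Let $Z\in\X$ with $\|DZ\|_\infty<1$. Then $\Theta={\rm id}+Z$ is a diffeomorphism of $\Omega$. Define
\[
E(Z)=\io\phi^2\big(|\n(f\circ\Theta)|^2-\sigma(f\circ\Theta)^2\big),
\]
so that $E(0)=0$. The function $w=\phi\,(f\circ\Theta)$ is the product of $v\circ\Theta$ with a smooth positive function that equals $1$ near $\partial\Omega$. Thus $w\in H^1_0(\Theta^{-1}(\omega))$. By \eqref{gsr} we have $E(Z)=\io(|\n w|^2-\lambda w^2)$, and so
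\begin{equation}\label{improve}
E(Z)<0\quad\Longrightarrow\quad\lambda(\Theta^{-1}(\omega))<\lambda(\omega).
\end{equation}

The change of variables $y=\Theta(x)$ gives
\begin{equation}\label{pullback}
E(Z)=\io\big(A_Z\n f\cdot\n f-\sigma b_Zf^2\big),\qquad
b_Z=\frac{\phi^2}{\det D\Theta}\circ\Theta^{-1},\quad A_Z=b_Z\,(D\Theta\,D\Theta^T)\circ\Theta^{-1}.
\end{equation}
When $Z$ varies near $0$ in a finite dimensional subspace of $\X$, the coefficients $A_Z,b_Z$ are smooth in $(y,Z)$, and they do not depend on $Z$ outside a compact subset of $\Omega$. Hence there are a linear form $L$ and a symmetric bilinear form $Q$ on $\X$ such that, on each finite dimensional subspace,
\begin{equation}\label{taylor}
E(Z)=L(Z)+\tfrac12Q(Z,Z)+O(\|Z\|^3).
\end{equation}
If $Z$ and $Z'$ have disjoint supports, then $E(sZ+tZ')=E(sZ)+E(tZ')$ for small $s,t$. Therefore
\begin{equation}\label{local}
Q(Z,Z')=0\qquad\text{if }\operatorname{supp}Z\cap\operatorname{supp}Z'=\emptyset .
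\end{equation}
Differentiating \eqref{pullback} we find
\begin{equation}\label{Lf}
L(Z)=\io\Big(2\phi^2DZ\,\n f\cdot\n f-\big(|\n f|^2-\sigma f^2\big)\dv(\phi^2Z)\Big).
\end{equation}
We need a second expression for $L$. With $\Theta_t={\rm id}+tZ$ we have $\phi\,(f\circ\Theta_t)=(\rho_tv)\circ\Theta_t$, where $\rho_t=(\phi\circ\Theta_t^{-1})/\phi$. By \eqref{outer}, applied with $\zeta=\partial_t\rho_t|_{t=0}$, the factor $\rho_t$ does not contribute to the first derivative at $t=0$. Hence
\begin{equation}\label{Lv}
L(Z)=\io\Big(2DZ\,\n v\cdot\n v-\big(|\n v|^2-\lambda v^2\big)\dv Z\Big).
\end{equation}

\begin{proposition}[Second variation identity]\label{identity}
Let $\eta\in C^\infty_c(\Omega)$ and $Y=\n(\eta^2)+2\eta^2X$. Then
\[
\sum_{j=1}^nQ(\eta e_j,\eta e_j)+L(Y)=\io\phi^2\Big(4\eta^2H\n f\cdot\n f+2|\n\eta|^2|\n f|^2\Big).
\]
\end{proposition}

\begin{proof}
By \eqref{pullback}, each side is the integral over $\operatorname{supp}\eta$ of a quadratic form in $(f,\n f)$ with smooth coefficients. We show that the two integrals agree for every smooth function $f$ and every constant $\sigma$. The proposition then follows by mollification.

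Let $f$ be smooth, $\xi=\n f$, $g=|\xi|^2-\sigma f^2$, and $\Theta_t={\rm id}+t\eta e_j$. Then $\n(f\circ\Theta_t)=\xi\circ\Theta_t+t(\xi_j\circ\Theta_t)\n\eta$. The second derivative of $|\n(f\circ\Theta_t)|^2-\sigma(f\circ\Theta_t)^2$ at $t=0$ is therefore
\[
\eta^2\partial_{jj}g+2\n(\eta^2)\cdot\partial_j(\xi_j\xi)+2\xi_j^2|\n\eta|^2 .
\]
We multiply by $\phi^2$, sum over $j$ and integrate by parts, using $\n(\phi^2)=2\phi^2X$:
\[
\sum_jQ(\eta e_j,\eta e_j)=\io g\,\Delta(\eta^2\phi^2)
-2\io\phi^2\Big(D^2(\eta^2)\xi\cdot\xi+2(X\cdot\xi)\big(\n(\eta^2)\cdot\xi\big)\Big)+2\io\phi^2|\n\eta|^2|\xi|^2 .
\]
Since $\phi^2Y=\n(\eta^2\phi^2)$, formula \eqref{Lf} gives
\[
L(Y)=-\io g\,\Delta(\eta^2\phi^2)
+2\io\phi^2\Big(D^2(\eta^2)\xi\cdot\xi+2(X\cdot\xi)\big(\n(\eta^2)\cdot\xi\big)+2\eta^2H\xi\cdot\xi\Big).
\]
The sum of these two equalities is the claim.
\end{proof}

\section{Optimal partitions}\label{secopt}

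From now on $(\omega_1,\dots,\omega_k)$ is an optimal partition with $k\geq2$. For each cell we fix any normalized first eigenfunction $v_i\geq0$, and we write $\lambda_i,f_i,\sigma_i,E_i,L_i,Q_i$ for the objects of Section \ref{secprel}. The function $f_i$ vanishes on the other cells, so it is not constant, and $\sigma_i>0$. Let
\[
\LL=(L_1,\dots,L_k):\X\to\R^k .
\]

\subsection{First and second order conditions}
The positivity of the multipliers below follows from Almgren's frequency argument, which was applied to segregated states in \cite{CL,TT}. We include the proof, since our functions are only known to be in $H^1$.

\begin{lemma}\label{first}
There is $a\in\R^k$, with all $a_i>0$ and $\sum_ia_i=1$, such that $\LL(\X)=a^\perp$.
\end{lemma}

\begin{proof}
By \eqref{improve}, \eqref{taylor} and optimality, the subspace $\LL(\X)$ does not meet the open negative orthant. Separating these two convex sets, we find $a\neq0$ with all $a_i\geq0$ and
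\begin{equation}\label{stationary}
\sum_ia_iL_i=0 .
\end{equation}
We claim that every such $a$ has only positive entries. This implies the lemma: if $\LL(\X)^\perp$ had dimension at least two, it would contain a nonzero vector on the boundary of the positive orthant.

Let $U=(\sqrt{a_1}v_1,\dots,\sqrt{a_k}v_k)\not\equiv0$ and $V=\sum_ia_i\lambda_iv_i^2\leq C|U|^2$. Suppose that $a_j=0$ for some $j$. Then $U=0$ on $\omega_j$. Since $\Omega$ is connected, there is a ball $B_{r_0}$ with closure in $\Omega$ such that $U$ vanishes on $B_{r_0}$ but on no larger concentric ball. We take its centre as the origin and set
\[
h(r)=\int_{\partial B_r}|U|^2,\qquad D(r)=\int_{B_r}\big(|\n U|^2-V\big).
\]
Both functions are absolutely continuous near $r_0$, and $h(r_0)=0$. Radial test functions in \eqref{outer} give, for almost every $r$,
\begin{equation}\label{alm1}
D(r)=\int_{\partial B_r}U\cdot\partial_rU,\qquad h'(r)=\frac{n-1}rh(r)+2D(r).
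\end{equation}
The fields $Z=\chi(|x|)x$ in \eqref{Lv} and \eqref{stationary} give, for almost every $r$,
\begin{equation}\label{alm2}
D'(r)=2\int_{\partial B_r}|\partial_rU|^2+\frac1r\int_{B_r}\big((n-2)|\n U|^2-nV\big).
\end{equation}
By the Poincar\'e inequality in the thin annulus $B_r\setminus B_{r_0}$, there is $r_1>r_0$ such that $\int_{B_r}V\leq\frac12\int_{B_r}|\n U|^2$ for $r_0<r\leq r_1$. On this interval $D>0$ and $\int_{B_r}V\leq D$, and $h>0$ by \eqref{alm1}. The Cauchy--Schwarz inequality and \eqref{alm2} give $D'\geq2D^2/h-CD$. Together with \eqref{alm1} this yields $(\log(D/h))'\geq-C$. So $D/h$ is bounded above on $(r_0,r_1)$, and $h'\leq Ch$ there. As $h(r_0)=0$, we get $h=0$ on $(r_0,r_1)$, a contradiction.
\end{proof}

We fix this vector $a$ and put $\mathcal Q=\sum_ia_iQ_i$.

\begin{lemma}\label{second}
If $Z\in\X$ and $\LL(Z)=0$, then $\mathcal Q(Z,Z)\geq0$.
\end{lemma}

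\begin{proof}
The vector with entries $\mathcal Q(Z,Z)-Q_i(Z,Z)$ is orthogonal to $a$. By Lemma \ref{first} it equals $\LL(Z')$ for some $Z'\in\X$. Then \eqref{taylor} gives
\[
E_i\big(tZ+\tfrac12t^2Z'\big)=\tfrac12t^2\mathcal Q(Z,Z)+O(t^3)\qquad\text{for every }i .
\]
If $\mathcal Q(Z,Z)<0$, then for small $t$ the preimages of the cells under ${\rm id}+tZ+\frac12t^2Z'$ form a $k$-partition that satisfies \eqref{better}, by \eqref{improve}. This contradicts optimality.
\end{proof}

\subsection{A weighted estimate up to the boundary}
We want to take $\eta=\eta_\delta$ in Proposition \ref{identity} and let $\delta\to0$. Lemma \ref{apriori} is too weak to control the term containing $|\n\eta_\delta|^2$. The condition \eqref{stationary} and the log-concavity of $\phi$ improve it to the estimate we need.

\begin{proposition}[Weighted gradient estimate]\label{weighted}
For every $i$ we have $\io|\n f_i|^2|\n\phi|^2<\infty$.
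\end{proposition}

\begin{proof}
Set
\[
G=\sum_ia_i|\n f_i|^2,\qquad N=\sum_ia_i(\n f_i\cdot\n\phi)^2,\qquad P=\sum_ia_i\sigma_if_i^2 .
\]
Then $N\leq G|\n\phi|^2$. By Lemma \ref{apriori}, $P$ is bounded and $\phi G\in L^1(\Omega)$. Let $\theta$ be a smooth nondecreasing function on $[0,\infty)$ that vanishes near $0$, and let $Z=\theta(\phi)X\in\X$. Writing $\theta,\theta'$ for $\theta(\phi),\theta'(\phi)$, we have
\[
\phi^2DZ=\theta\phi^2H+\phi\theta'\,\n\phi\otimes\n\phi,\qquad
\dv(\phi^2Z)=(\theta+\phi\theta')|\n\phi|^2-\mu\theta\phi^2 .
\]
Since $H\leq0$, it follows from \eqref{Lf} and \eqref{stationary} that
\[
\io(G-P)\big((\theta+\phi\theta')|\n\phi|^2-\mu\theta\phi^2\big)\leq2\io\phi\theta'N\leq2\io\phi\theta'G|\n\phi|^2 .
\]
Therefore
\begin{equation}\label{theta}
\io(\theta-\phi\theta')\,G|\n\phi|^2\leq\mu\io\theta\phi^2G+\io(\theta+\phi\theta')P|\n\phi|^2 .
\end{equation}
For $\e>0$ choose $\theta(s)=\frac s{s+\e}\,\vartheta(s/\delta)$. Then $\theta(s)+s\theta'(s)\leq C$, so the right-hand side of \eqref{theta} is bounded independently of $\e$ and $\delta$. Moreover
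\[
\theta(s)-s\theta'(s)=\frac{s^2}{(s+\e)^2}\,\vartheta(s/\delta)-\frac s{s+\e}\,\frac s\delta\,\vartheta'(s/\delta).
\]
Since $\n\phi$ is bounded, we obtain
\[
\io\frac{\phi^2}{(\phi+\e)^2}\,\eta_\delta\,G|\n\phi|^2\leq C+\frac C\e\int_{S_\delta}\phi\,G .
\]
The last integral tends to $0$ with $\delta$. Letting first $\delta\to0$ and then $\e\to0$, we conclude that $\io G|\n\phi|^2\leq C$. All the $a_i$ are positive, so the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

We measure the contact of the $i$-th cell with the boundary by
\[
m_i(\delta)=\frac1\delta\int_{S_\delta}f_i^2\,|\n\phi|^3 .
\]
Both theorems are consequences of the following statement.

\begin{proposition}\label{contact}
There are at least two indices $i$ such that $\limsup_{\delta\to0}m_i(\delta)>0$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{identity} to each cell with $\eta=\eta_\delta$, multiply by $a_i$ and sum over $i$. The field $Y$ is the same for all cells, so the terms $L_i(Y)$ cancel by \eqref{stationary}. The function $\phi|\n\eta_\delta|$ is supported in $S_\delta$ and bounded by $C|\n\phi|$. Thus Proposition \ref{weighted} gives
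\[
\io\phi^2|\n\eta_\delta|^2|\n f_i|^2\leq C\int_{S_\delta}|\n\phi|^2|\n f_i|^2\longrightarrow0 .
\]
Using \eqref{concave} we find
\begin{equation}\label{negative}
\limsup_{\delta\to0}\sum_{j=1}^n\mathcal Q(\eta_\delta e_j,\eta_\delta e_j)\leq-4\kappa\sum_ia_i\io\phi^2|\n f_i|^2=-4\kappa\sum_ia_i\sigma_i<0 .
\end{equation}

Next we estimate the first variations. We have $|\n v_i|^2\leq2f_i^2|\n\phi|^2+2\phi^2|\n f_i|^2$, so \eqref{Lv} gives
\[
|L_i(\eta_\delta e_j)|\leq\frac C\delta\int_{S_\delta}\big(|\n v_i|^2+v_i^2\big)|\n\phi|
\leq C\,m_i(\delta)+C\int_{S_\delta}\phi\big(|\n f_i|^2+f_i^2\big).
\]
The last integral tends to $0$ by Lemma \ref{apriori}.

Suppose that $m_i(\delta)\to0$ for all $i$ with at most one exception. Then $L_i(\eta_\delta e_j)\to0$ for these $i$. The same holds for the remaining index, by \eqref{stationary} and the positivity of its multiplier. Thus $\LL(\eta_\delta e_j)\to0$ for every $j$.

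Fix a finite dimensional subspace $\X_0\subset\X$ that $\LL$ maps isomorphically onto $a^\perp$. Let $R_{j,\delta}\in\X_0$ be defined by $\LL(R_{j,\delta})=\LL(\eta_\delta e_j)$. Then $R_{j,\delta}\to0$ in $\X_0$. Lemma \ref{second}, applied to $\eta_\delta e_j-R_{j,\delta}$, gives
\[
\mathcal Q(\eta_\delta e_j,\eta_\delta e_j)\geq2\mathcal Q(\eta_\delta e_j,R_{j,\delta})-\mathcal Q(R_{j,\delta},R_{j,\delta}).
\]
For small $\delta$ we have $\eta_\delta=1$ on a fixed neighbourhood of the supports of the fields in $\X_0$. By \eqref{local}, the linear form $\mathcal Q(\eta_\delta e_j,\cdot)$ on $\X_0$ is then independent of $\delta$. So the right-hand side tends to $0$ for every $j$. This contradicts \eqref{negative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{contact}, the first assertion follows if we show that $\Hn(\partial\omega_i\cap\partial\Omega)=0$ implies $m_i(\delta)\to0$. The functions $f_i$ and $\n\phi$ are bounded, and $f_i=0$ outside $\omega_i$. So the coarea formula gives
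\begin{equation}\label{coarea}
m_i(\delta)\leq\frac C\delta\int_\delta^{2\delta}\Hn\big(\omega_i\cap\{\phi=s\}\big)\,ds .
\end{equation}
For $0<s<\max\phi$, the set $K_s=\{\phi\geq s\}$ is a compact convex subset of $\Omega$ with boundary $\{\phi=s\}$, by \eqref{concave}. The nearest point projection onto $K_s$ is $1$-Lipschitz. It maps $\partial\Omega$ onto $\partial K_s$, because every outer normal ray of $K_s$ hits $\partial\Omega$. It moves the points of $\partial\Omega$ by at most $d_s=\max_{y\in\partial\Omega}\dist(y,K_s)$, and $d_s\to0$ as $s\to0$. Hence
\[
\Hn\big(\omega_i\cap\{\phi=s\}\big)\leq\Hn\big(\{y\in\partial\Omega:\dist(y,\omega_i)\leq d_s\}\big)\longrightarrow\Hn(\partial\omega_i\cap\partial\Omega).
\]
With \eqref{coarea}, this proves the first assertion.

Suppose now that the closure of $\Omega\setminus\bigcup_i\omega_i$ does not meet $\partial\Omega$. Then for small $s$ the cells cover $\Omega\setminus K_s$. This set is connected, since $n\geq2$, so it lies in a single cell. All the other cells are then contained in $K_s$, which contradicts the first assertion.
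\end{proof}

\section{Proof of Theorem \ref{thmfucik}}\label{secfucik}

We use the description of $\mathcal C$ from \cite{CFG}. Let $\Sigma=\{w\in H^1_0(\Omega):\io w^2=1\}$. For $s\geq0$ put
\[
J_s(w)=\io|\n w|^2-s\io(w^+)^2,\qquad c(s)=\inf_\gamma\max_{w\in\gamma}J_s(w),
\]
where $\gamma$ ranges over the continuous paths in $\Sigma$ from $\phi$ to $-\phi$. Then $c(s)>\mu$, and $\mathcal C$ consists of the points $(s+c(s),c(s))$, $s\geq0$, together with their reflections in the diagonal. The relation between $\mathcal C$ and optimal partitions is due to Conti, Terracini and Verzini \cite{CTV}. We recall the short argument for the implication that we need.

\begin{proof}[Proof of Theorem \ref{thmfucik}]
Replacing $u$ by $-u$ if necessary, we may assume that $\alpha=s+c(s)$ and $\beta=c(s)$. Since $\alpha,\beta>\mu$, testing \eqref{fucik} with $\phi$ shows that $u$ changes sign. By elliptic regularity $u\in C(\overline\Omega)$. Let $\omega_1=\{u>0\}$ and $\omega_2=\{u<0\}$. The functions $u^+$ and $u^-$ are positive Dirichlet eigenfunctions of $\omega_1$ and $\omega_2$, hence first eigenfunctions. So $\lambda(\omega_1)=\alpha$ and $\lambda(\omega_2)=\beta$.

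We check that $(\omega_1,\omega_2)$ is optimal. Otherwise there are nonnegative $w_1,w_2\in\Sigma$ with $w_1w_2=0$, $\io|\n w_1|^2<\alpha$ and $\io|\n w_2|^2<\beta$. Consider the polygonal path with vertices $\phi$, $w_1$, $-w_2$, $-\phi$. Since $\io\n\phi\cdot\n w_i=\mu\io\phi w_i\geq0$ and $\mu<\beta\leq\alpha$, every $w$ on this path satisfies
\[
\io|\n w|^2<\alpha\io(w^+)^2+\beta\io(w^-)^2 .
\]
Normalizing in $L^2(\Omega)$, we get a path in $\Sigma$ from $\phi$ to $-\phi$ on which $J_s<c(s)$. This contradicts the definition of $c(s)$.

Theorem \ref{main} now gives the assertions about $\partial\{u>0\}$, $\partial\{u<0\}$ and the nodal set.

Finally, let $\partial\Omega$ be of class $C^2$, with outer normal $\nu$. Then $u\in C^1(\overline\Omega)$, and Hopf's lemma gives $\phi\geq c_0\dist(\cdot,\partial\Omega)$ for some $c_0>0$. We take $v_1$ and $v_2$ to be the normalized multiples of $u^+$ and $u^-$. Suppose that $\partial_\nu u\geq0$ on all of $\partial\Omega$. Then $u^+=o(\dist(\cdot,\partial\Omega))$ uniformly, so $\sup_{S_\delta}f_1\to0$. By \eqref{layer},
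\[
m_1(\delta)\leq C\sup_{S_\delta}f_1^2\longrightarrow0,
\]
which contradicts Proposition \ref{contact}. The same argument with $f_2$ excludes $\partial_\nu u\leq0$ on all of $\partial\Omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A. Aftalion, F. Pacella, \emph{Qualitative properties of nodal solutions of semilinear elliptic equations in radially symmetric domains}, C. R. Math. Acad. Sci. Paris 339 (2004), 339--344.

\bibitem{Al} G. Alessandrini, \emph{Nodal lines of eigenfunctions of the fixed membrane problem in general convex domains}, Comment. Math. Helv. 69 (1994), 142--154.

\bibitem{AC} B. Andrews, J. Clutterbuck, \emph{Proof of the fundamental gap conjecture}, J. Amer. Math. Soc. 24 (2011), 899--916.

\bibitem{BLS} J. Baker, M. Loss, G. Stolz, \emph{Minimizing the ground state energy of an electron in a randomly deformed lattice}, Comm. Math. Phys. 283 (2008), 397--415.

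\bibitem{BD} T. Bartsch, M. Degiovanni, \emph{Nodal solutions of nonlinear elliptic Dirichlet problems on radial domains}, Rend. Lincei Mat. Appl. 17 (2006), 69--85.

\bibitem{BK} V. Bobkov, S. Kolonitskii, \emph{On a property of the nodal set of least energy sign-changing solutions for quasilinear elliptic equations}, Proc. Roy. Soc. Edinburgh Sect. A 149 (2019), 1163--1173.

\bibitem{BH} V. Bonnaillie-No\"el, B. Helffer, \emph{Nodal and spectral minimal partitions -- The state of the art in 2015}, arXiv:1506.07249.

\bibitem{BL} H. J. Brascamp, E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{CL} L. A. Caffarelli, F.-H. Lin, \emph{An optimal partition problem for eigenvalues}, J. Sci. Comput. 31 (2007), 5--18.

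\bibitem{CH} R. G. Casten, C. J. Holland, \emph{Instability results for reaction diffusion equations with Neumann boundary conditions}, J. Differential Equations 27 (1978), 266--273.

\bibitem{CTV} M. Conti, S. Terracini, G. Verzini, \emph{On a class of optimal partition problems related to the Fu\v c\'\i k spectrum and to the monotonicity formulae}, Calc. Var. Partial Differential Equations 22 (2005), 45--72.

\bibitem{CFG} M. Cuesta, D. de Figueiredo, J.-P. Gossez, \emph{The beginning of the Fu\v cik spectrum for the $p$-Laplacian}, J. Differential Equations 159 (1999), 212--238.

\bibitem{DS} E. B. Davies, B. Simon, \emph{Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians}, J. Funct. Anal. 59 (1984), 335--395.

\bibitem{FG} D. de Figueiredo, J.-P. Gossez, \emph{On the first curve of the Fu\v cik spectrum of an elliptic operator}, Differential Integral Equations 7 (1994), 1285--1302.

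\bibitem{Fo} S. Fournais, \emph{The nodal surface of the second eigenfunction of the Laplacian in $\mathbf R^D$ can be closed}, J. Differential Equations 173 (2001), 145--159.

\bibitem{HHT} B. Helffer, T. Hoffmann-Ostenhof, S. Terracini, \emph{Nodal domains and spectral minimal partitions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 101--138.

\bibitem{HHN} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, N. Nadirashvili, \emph{The nodal line of the second eigenfunction of the Laplacian in $\R^2$ can be closed}, Duke Math. J. 90 (1997), 631--640.

\bibitem{Je} D. Jerison, \emph{The first nodal set of a convex domain}, in: Essays on Fourier Analysis in Honor of Elias M. Stein, Princeton Univ. Press, 1995, 225--249.

\bibitem{Kl} B. Klartag, \emph{A Berry--Esseen type inequality for convex bodies with an unconditional basis}, Probab. Theory Related Fields 145 (2009), 1--33.

\bibitem{Ma} H. Matano, \emph{Asymptotic behavior and stability of solutions of semilinear diffusion equations}, Publ. Res. Inst. Math. Sci. 15 (1979), 401--454.

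\bibitem{Me} A. D. Melas, \emph{On the nodal line of the second eigenfunction of the Laplacian in $\mathbf R^2$}, J. Differential Geom. 35 (1992), 255--263.

\bibitem{Pa} L. E. Payne, \emph{Isoperimetric inequalities and their applications}, SIAM Rev. 9 (1967), 453--488.

\bibitem{Sun} J. Sun, \emph{On the nodal set of the second eigenfunction of the Laplacian in convex domains in $\R^n$}, arXiv:2611.19340 (2026).

\bibitem{TT} H. Tavares, S. Terracini, \emph{Regularity of the nodal set of segregated critical configurations under a weak reflection law}, Calc. Var. Partial Differential Equations 45 (2012), 273--317.

\end{thebibliography}

\end{document}
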